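# Pooled Hill estimators and the lack of memory of the exponential distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note gives a short proof of the main theorem of Daouia, Padoan and Stupfler on pooled Hill estimators, under its original assumptions. The theorem covers dependent heavy-tailed samples with unequal sizes and effective sizes, and identifies the variance-optimal and AMSE-optimal pooling weights. The main obstacle is the random threshold in each Hill estimator. We remove it with an exact identity: for exponential data, the mean squared error made by switching to a deterministic threshold equals the expected absolute difference between the two numbers of exceedances. No empirical process, Bahadur representation or limit distribution for the threshold is needed. As an application, we weaken a condition under which the distributed and full-sample Hill estimators are asymptotically equivalent.

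## 1 Introduction

When several heavy-tailed samples share a tail index, it is natural to estimate it by a weighted average of their Hill (1975) estimators. Choosing the weights requires the joint limit distribution of these estimators. Following work by Dematteo and Clémençon (2016) and Kinsvater, Fried and Lilienthal (2016), this problem was solved under weak assumptions in Theorem 1 of Daouia, Padoan and Stupfler (2021), hereafter DPS.

For one sample, asymptotic normality follows quickly from Rényi's (1953) representation of exponential order statistics. Sorting each margin separately, however, loses track of which observations were recorded together. The usual remedy is to approximate each Hill estimator by a sum over the unsorted data above a deterministic threshold. This idea is already found in Hsing (1991). The closest work to ours is Stupfler (2019), who proves such a representation for a class of average excesses and deduces joint convergence from Lyapunov's theorem and the Cramér–Wold device. We keep that plan.

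The difficulty lies in the change of threshold. Hsing (1991) studies exceedance counts at perturbed levels and inverts them to obtain the fluctuations of the random threshold. Ahmed and Einmahl (2019) work with tail empirical processes. Chen and Zhou (2024), in high dimensions, use the Bahadur–Kiefer process.

Our contribution is to replace this step by a single finite-sample identity, Lemma 1 below, proved by conditioning on the observations below the higher of the two thresholds. The random threshold then only has to be consistent, which follows from Chebyshev's inequality. The only result taken from extreme value theory is the deterministic textbook inequality used to compute the bias of a single Hill estimator. Nothing is used from DPS or from earlier joint convergence results.

Section 2 states the theorem and the identity, and Section 3 applies the identity to distributed inference. All proofs are in Appendix A.

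## 2 Pooling Hill estimators

### 2.1 Framework and main result

Let $\boldsymbol X_i=(X_{i,1},\dots,X_{i,m})^\top$, $i\ge1$, be independent copies of $(X_1,\dots,X_m)^\top$, with $m$ fixed. Sample $j$ consists of $X_{1,j},\dots,X_{n_j,j}$, and $n=\sum_j n_j$. Each $X_j$ has a continuous distribution function $F_j$. Write $\overline F_j=1-F_j$ and $U_j(s)=\inf\{x:1/\overline F_j(x)\ge s\}$. There are two conditions.

$\mathcal C_2(\gamma_j,\rho_j,A_j)$: For some $\gamma_j>0$, $\rho_j\le0$ and a function $A_j$ of constant sign tending to $0$ at infinity,
$$
\lim_{s\to\infty}\frac1{A_j(s)}\left[\frac{U_j(sx)}{U_j(s)}-x^{\gamma_j}\right]=x^{\gamma_j}\frac{x^{\rho_j}-1}{\rho_j},\qquad x>0 .
$$
The last fraction means $\log x$ when $\rho_j=0$.

$\mathcal J(\boldsymbol R)$: For $j\ne\ell$, the function $\overline C_{j,\ell}(u,v)=\mathbb P(\overline F_j(X_j)\le u,\overline F_\ell(X_\ell)\le v)$ satisfies
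$$
\lim_{s\to\infty}s\,\overline C_{j,\ell}(x/s,y/s)=R_{j,\ell}(x,y),\qquad x,y\in[0,\infty).
$$

Let $X_{1:n_j,j}\le\dots\le X_{n_j:n_j,j}$ be the order statistics of sample $j$. The Hill estimators and their pooled version are
$$
\widehat\gamma_j(k_j)=\frac1{k_j}\sum_{i=1}^{k_j}\log\frac{X_{n_j-i+1:n_j,j}}{X_{n_j-k_j:n_j,j}},\qquad
\widehat\gamma_n(\boldsymbol\omega)=\sum_{j=1}^m\omega_j\widehat\gamma_j(k_j),
$$
where $\boldsymbol\omega^\top\boldsymbol 1=1$. Put $k=\sum_jk_j$.

**Theorem 1** (DPS, Theorem 1). *Assume $\mathcal J(\boldsymbol R)$ and $\mathcal C_2(\gamma_j,\rho_j,A_j)$ for every $j$. Let $n_1\le\dots\le n_m$ and suppose that, as $n\to\infty$,*
$$
k_j\to\infty,\quad \frac{k_j}{n_j}\to0,\quad \frac{n_1}{n_j}\to b_j\in(0,1],\quad \frac{k_1}{k_j}\to c_j\in(0,\infty),\quad \sqrt{k_j}A_j(n_j/k_j)\to\lambda_j\in\mathbb R .
$$
*Define the vector $\boldsymbol B$ and the symmetric matrix $\mathbf V$ by*
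$$
B_j=\frac{\lambda_j}{1-\rho_j},\qquad \mathbf V_{j,j}=\gamma_j^2,\qquad
\mathbf V_{j,\ell}=\gamma_j\gamma_\ell\sqrt{\frac{c_j}{c_\ell}}\,R_{j,\ell}\!\left(\frac{c_\ell}{c_j},\frac{b_\ell}{b_j}\right)\quad(j<\ell).
$$
*Let $\mathbf D$ be diagonal with $\mathbf D_{j,j}=(c_j\sum_ic_i^{-1})^{1/2}$, and set $\boldsymbol B_{\boldsymbol c}=\mathbf D\boldsymbol B$ and $\mathbf V_{\boldsymbol c}=\mathbf D\mathbf V\mathbf D$.*

*(i) We have $\big(\sqrt{k_j}(\widehat\gamma_j(k_j)-\gamma_j)\big)_{1\le j\le m}\stackrel d\longrightarrow\mathcal N(\boldsymbol B,\mathbf V)$.*

*Suppose from now on that all the $\gamma_j$ equal $\gamma$.*

*(ii) If $\boldsymbol\omega^\top\boldsymbol1=1$, then*
$$
\sqrt k(\widehat\gamma_n(\boldsymbol\omega)-\gamma)\stackrel d\longrightarrow\mathcal N(\boldsymbol\omega^\top\boldsymbol B_{\boldsymbol c},\,\boldsymbol\omega^\top\mathbf V_{\boldsymbol c}\boldsymbol\omega).
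$$
*If also $\widehat{\boldsymbol\omega}_n^\top\boldsymbol1=1$ and $\widehat{\boldsymbol\omega}_n\stackrel{\mathbb P}\longrightarrow\boldsymbol\omega$, then $\sqrt k(\widehat\gamma_n(\widehat{\boldsymbol\omega}_n)-\widehat\gamma_n(\boldsymbol\omega))=o_{\mathbb P}(1)$.*

*(iii) The matrices $\mathbf V$ and $\mathbf V_{\boldsymbol c}$ are either both positive definite or both singular. In the first case, put*
$$
\alpha=\boldsymbol1^\top\mathbf V_{\boldsymbol c}^{-1}\boldsymbol1,\qquad
\beta=\boldsymbol1^\top\mathbf V_{\boldsymbol c}^{-1}\boldsymbol B_{\boldsymbol c},\qquad
\delta=\boldsymbol B_{\boldsymbol c}^\top\mathbf V_{\boldsymbol c}^{-1}\boldsymbol B_{\boldsymbol c}.
$$
*Then the following hold under the constraint $\boldsymbol\omega^\top\boldsymbol1=1$.*

1. *(Variance-optimal weights) The unique minimizer of $\boldsymbol\omega^\top\mathbf V_{\boldsymbol c}\boldsymbol\omega$ is $\boldsymbol\omega^{(\mathrm{Var})}=\mathbf V_{\boldsymbol c}^{-1}\boldsymbol1/\alpha$, and*
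$$
\sqrt k(\widehat\gamma_n(\boldsymbol\omega^{(\mathrm{Var})})-\gamma)\stackrel d\longrightarrow\mathcal N(\beta/\alpha,1/\alpha).
$$
2. *(AMSE-optimal weights) The unique minimizer of $\mathrm{AMSE}(\boldsymbol\omega)=(\boldsymbol\omega^\top\boldsymbol B_{\boldsymbol c})^2+\boldsymbol\omega^\top\mathbf V_{\boldsymbol c}\boldsymbol\omega$ and the minimum value are*
$$
\boldsymbol\omega^{(\mathrm{AMSE})}=\frac{(1+\delta)\mathbf V_{\boldsymbol c}^{-1}\boldsymbol1-\beta\mathbf V_{\boldsymbol c}^{-1}\boldsymbol B_{\boldsymbol c}}{(1+\delta)\alpha-\beta^2},\qquad
\mathrm{AMSE}(\boldsymbol\omega^{(\mathrm{AMSE})})=\frac{1+\delta}{(1+\delta)\alpha-\beta^2}.
$$

### 2.2 From a random to a deterministic threshold

This subsection concerns a single sample, so $n$ and $k$ denote its size and effective size, with $1\le k<n$. For independent standard exponential variables $Y_1,\dots,Y_n$, set
$$
\varphi(y)=(y-1)\mathbb 1\{y>0\},\qquad S(u)=\sum_{i=1}^n\varphi(Y_i-u),\qquad N(u)=\sum_{i=1}^n\mathbb 1\{Y_i>u\},\qquad T=Y_{n-k:n}.
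$$
The Hill estimator of the Pareto sample $(e^{Y_i})$ is $1+S(T)/k$. For deterministic $t$, on the other hand, $S(t)$ is a sum of independent terms.

**Lemma 1.** *For every $t\ge0$,*
$$
\mathbb E\big[(S(T)-S(t))^2\big]=\mathbb E|N(t)-k| .
$$

At $t=\log(n/k)$ the right-hand side is at most $\sqrt k$, whereas both sums have variance $k$. Accounting for the bias gives the following expansion.

**Proposition 1.** *Let $\widehat\gamma(k)$ be the Hill estimator of an i.i.d. sample $X_1,\dots,X_n$ from a continuous distribution function $F$ satisfying $\mathcal C_2(\gamma,\rho,A)$, and take $Y_i=-\log\overline F(X_i)$. Suppose that $k\to\infty$ and $k/n\to0$, and that the deterministic sequence $t=t_n$ satisfies $ne^{-t}/k\to1$ and $\sqrt kA(e^t)=O(1)$. Then*
$$
k(\widehat\gamma(k)-\gamma)=\gamma S(t)+\frac{kA(e^t)}{1-\rho}+o_{\mathbb P}(\sqrt k).
$$

**Remark 1** (Origin of the ingredients). The process $S(0)-S(u)=\sum_i(\min(Y_i,u)-\mathbb 1\{Y_i\le u\})$ is, up to sign, the counting process martingale of survival analysis (Aalen, 1978), and $T$ is a stopping time. Lemma 1 is thus an instance of optional stopping, although our proof needs no martingale theory. We have not seen it used to linearize the Hill estimator. The bias computation adapts the proof of Theorem 3.2.5 in de Haan and Ferreira (2006). The use of homogeneity to evaluate covariances and the minimization of a quadratic form are both standard.

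**Remark 2** (Scope). Lemma 1 is specific to logarithmic excesses and to independence within a sample, which is all that Theorem 1 requires. It does not replace the results of Hsing (1991) for time series or those of Stupfler (2019) for other average excesses. Our comparison with Stupfler (2019) and DPS concerns the strategy of proof and is not a line-by-line comparison.

## 3 Application to distributed inference

Suppose now that all the $X_{i,j}$ are i.i.d., and let $\widehat\gamma_n^{(\mathrm{Hill})}(k)$ be the Hill estimator of the combined sample. The variance-optimal weights are then the limits of $k_j/k$. Since $S(t)$ is additive over samples, Proposition 1 compares the two estimators directly.

**Corollary 1.** *Let the common distribution be continuous and satisfy $\mathcal C_2(\gamma,\rho,A)$. Suppose that $k/n\to0$ and $\sqrt kA(n/k)=O(1)$, and that $k_j\to\infty$ and $k_j/n_j=(k/n)(1+o(1))$ for every $j$. Then*
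$$
\sqrt k\left(\widehat\gamma_n(k_1/k,\dots,k_m/k)-\widehat\gamma_n^{(\mathrm{Hill})}(k)\right)=o_{\mathbb P}(1).
$$

Theorem 3 of DPS obtains this equivalence under the stronger condition $k_j/n_j=(k/n)(1+O(1/\sqrt k))$, and for asymptotically proportional sample sizes.

## Appendix A. Proofs

### A.1 Auxiliary results

We use two classical facts.

**(M) Lack of memory.** Let $u$ be either a constant $t\ge0$ or $T$. Let $\mathcal G_u$ be the $\sigma$-field generated by the ordered list of those $Y_i$ that are at most $u$. It determines $u$ and $N(u)$. *Given $\mathcal G_u$, the $N(u)$ positive excesses $Y_i-u$ are, up to ordering, independent standard exponential variables.*

For $u=t$ this is the usual lack of memory. For $u=T$ (Rényi, 1953), substitute $y_{n-k+i}=y_{n-k}+x_i$ in the density $n!\exp(-\sum y_i)$ of the order statistics. It becomes a function of $(y_1,\dots,y_{n-k})$ times $\exp(-\sum x_i)$ on $0<x_1<\dots<x_k$.

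**(D) Drees' inequality** (Drees, 1998; de Haan and Ferreira, 2006, Theorem B.2.18). *Let $f$ be measurable and $a$ positive, with $(f(sy)-f(s))/a(s)\to(y^\rho-1)/\rho$ as $s\to\infty$ for all $y>0$. There is a function $a_0\sim a$ such that, for every $\varepsilon>0$ and all sufficiently large $s$ and $sy$,*
$$
\left|\frac{f(sy)-f(s)}{a_0(s)}-\frac{y^\rho-1}\rho\right|\le\varepsilon y^\rho\max(y^{1/2},y^{-1/2}).
$$

**Proof of Lemma 1.** Let $u$ be one of the thresholds $t,T$ and let $v$ be the other. By (M),
$$
\mathbb E[S(u)\mid\mathcal G_u]=0,\qquad \mathbb E[S(u)^2\mid\mathcal G_u]=N(u).
$$
The event $\{v\le u\}$ belongs to $\mathcal G_u$. Indeed, this is clear for $u=T$, and for $u=t$ the event is $\{N(t)\le k\}$. On this event $v$ is determined by $\mathcal G_u$, and hence so is
$$
S(v)-S(u)=(u-v)N(u)+\sum_{i:\,v<Y_i\le u}(Y_i-v-1).
$$
Conditioning on $\mathcal G_u$ therefore gives
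$$
\mathbb E[S(u)S(v);\,v\le u]=\mathbb E[S(u)^2;\,v\le u]=\mathbb E[N(u);\,v\le u]=\mathbb E[\min(N(t),k);\,v\le u],
$$
where the last step holds because $N$ is nonincreasing and $N(T)=k$ almost surely. Add the two choices of $u$. Since $\mathbb P(T=t)=0$, we obtain $\mathbb E[S(T)S(t)]=\mathbb E\min(N(t),k)$. Hence
$$
\mathbb E[(S(T)-S(t))^2]=\mathbb E[k+N(t)-2\min(N(t),k)]=\mathbb E|N(t)-k|.\qquad\square
$$

**Proof of Proposition 1.** As $F$ is continuous, the $Y_i$ are standard exponential and $X_i=U(e^{Y_i})$ almost surely. For fixed $x$, the binomial variable $N(t+x)$ has mean asymptotic to $ke^{-x}$ and variance at most its mean. Thus $N(t+x)/k\to e^{-x}$ in $L^2$. This has two consequences.

* Taking $x=0$ in Lemma 1's right-hand side gives $\mathbb E|N(t)-k|=o(k)$, so $S(T)=S(t)+o_{\mathbb P}(\sqrt k)$.
* Since $T\le t+x$ if and only if $N(t+x)\le k$, we have $\tau:=T-t\to0$ in probability.

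We may therefore work on the event $|\tau|\le1$. Put $g(y)=\log U(e^y)-\gamma y$ for large $y$, and let $\xi_1,\dots,\xi_k$ be the excesses over $T$. Then
$$
k(\widehat\gamma(k)-\gamma)=\gamma S(T)+\sum_{i=1}^k\big[g(T+\xi_i)-g(T)\big].\tag{1}
$$

It remains to evaluate the last sum. Let $h(x)=(e^{\rho x}-1)/\rho$, read as $x$ if $\rho=0$. Taking logarithms in $\mathcal C_2$ gives $(g(t+x)-g(t))/A(e^t)\to h(x)$. Apply (D) with $a=|A|$ and $f=\pm g\circ\log$, the sign being that of $A$. Both $e^{\rho x+|x|/2}$ and $|h(x)|$ are bounded by a multiple of $e^{x/2}$ on $[-1,\infty)$, so $a_0$ can be replaced by $a$ and
$$
\eta_n:=\sup_{x\ge-1}e^{-x/2}\left|\frac{g(t+x)-g(t)}{A(e^t)}-h(x)\right|\longrightarrow0 .
$$
Use this at $x=\tau+\xi_i$ and at $x=\tau$. Since $h(\tau+\xi_i)-h(\tau)=e^{\rho\tau}h(\xi_i)$,
$$
\left|\frac{g(T+\xi_i)-g(T)}{A(e^t)}-e^{\rho\tau}h(\xi_i)\right|\le4\eta_ne^{\xi_i/2}.
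$$
A standard exponential variable $\xi$ has $\mathbb Eh(\xi)=1/(1-\rho)$ and $\mathbb Ee^{\xi/2}=2$. By (M) and the law of large numbers, the sum in (1) is therefore $kA(e^t)[1/(1-\rho)+o_{\mathbb P}(1)]$. The result follows because $kA(e^t)=O(\sqrt k)$. $\square$

### A.2 Main results

**Proof of Theorem 1.** *(i)* Put $Y_{i,j}=-\log\overline F_j(X_{i,j})$, $t_j=\log(n_j/k_j)$ and
$$
W_{i,j}=\frac{\gamma_j}{\sqrt{k_j}}\,\varphi(Y_{i,j}-t_j)\,\mathbb 1\{i\le n_j\},\qquad 1\le i\le n_m.
$$
Proposition 1, applied to each sample, gives
$$
\sqrt{k_j}(\widehat\gamma_j(k_j)-\gamma_j)=\sum_iW_{i,j}+B_j+o_{\mathbb P}(1).\tag{2}
$$
The vectors $\boldsymbol W_i=(W_{i,j})_j$ are independent. Since $\mathbb P(Y_{i,j}>t_j)=k_j/n_j$, lack of memory gives
$$
\mathbb EW_{i,j}=0,\qquad\sum_i\mathbb EW_{i,j}^2=\gamma_j^2,\qquad\sum_i\mathbb EW_{i,j}^4=9\gamma_j^4/k_j\to0.\tag{3}
$$

To compute the covariances, fix $j<\ell$ and put $s=n_j/k_\ell$, which tends to infinity. For $x,y\ge0$ let
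$$
r_n(x,y)=s\,\mathbb P(Y_{1,j}>t_j+x,\ Y_{1,\ell}>t_\ell+y)
=s\,\overline C_{j,\ell}\!\left(\frac{k_j}{k_\ell}\frac{e^{-x}}s,\ \frac{n_j}{n_\ell}\frac{e^{-y}}s\right).
$$
The function $\overline C_{j,\ell}$ has uniform margins, so it is 1-Lipschitz in each argument and $\overline C_{j,\ell}(u,v)\le\sqrt{uv}$. Hence $r_n(x,y)\le Ke^{-(x+y)/2}$ for a constant $K$, and $\mathcal J(\boldsymbol R)$ gives
$$
r_n(x,y)\longrightarrow r(x,y):=R_{j,\ell}\!\left(\frac{c_\ell}{c_j}e^{-x},\frac{b_\ell}{b_j}e^{-y}\right).
$$
Write $\varphi(z)=\int_0^\infty\mathbb 1\{z>x\}\,dx-\mathbb 1\{z>0\}$. By Fubini's theorem and dominated convergence,
$$
s\,\mathbb E[\varphi(Y_{1,j}-t_j)\varphi(Y_{1,\ell}-t_\ell)]\longrightarrow
\int_0^\infty\!\!\int_0^\infty r(x,y)\,dx\,dy-\int_0^\infty[r(z,0)+r(0,z)]\,dz+r(0,0).
$$
By its definition, $R_{j,\ell}$ is homogeneous of degree 1, so $r(x+u,y+u)=e^{-u}r(x,y)$. Cutting the quadrant along its diagonal, the double integral equals
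$$
\int_0^\infty\!\!\int_0^\infty[r(z+u,u)+r(u,z+u)]\,du\,dz=\int_0^\infty[r(z,0)+r(0,z)]\,dz .
$$
The limit is thus $r(0,0)$. The two samples share $n_j$ indices and $n_j/\sqrt{k_jk_\ell}=s\sqrt{k_\ell/k_j}$, so
$$
\sum_i\mathbb E[W_{i,j}W_{i,\ell}]\longrightarrow\gamma_j\gamma_\ell\sqrt{c_j/c_\ell}\;r(0,0)=\mathbf V_{j,\ell}.\tag{4}
$$

By (3) and (4), $\sum_i\boldsymbol\theta^\top\boldsymbol W_i\stackrel d\longrightarrow\mathcal N(0,\boldsymbol\theta^\top\mathbf V\boldsymbol\theta)$ for every $\boldsymbol\theta\in\mathbb R^m$. This is Lyapunov's theorem if the limiting variance is positive, and Chebyshev's inequality if it is zero. The Cramér–Wold device and (2) give (i).

*(ii)* Since $\sqrt{k/k_j}\to\mathbf D_{j,j}$, the vector $\boldsymbol Z_n=(\sqrt k(\widehat\gamma_j(k_j)-\gamma))_j$ converges in distribution to $\mathcal N(\boldsymbol B_{\boldsymbol c},\mathbf V_{\boldsymbol c})$. The two quantities in (ii) are $\boldsymbol\omega^\top\boldsymbol Z_n$ and $(\widehat{\boldsymbol\omega}_n-\boldsymbol\omega)^\top\boldsymbol Z_n$, and both claims follow.

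*(iii)* The first claim holds because $\mathbf V$ is a covariance matrix and $\mathbf D$ is invertible. For a positive definite matrix $\mathbf M$, put $\boldsymbol w=\mathbf M^{-1}\boldsymbol1/(\boldsymbol1^\top\mathbf M^{-1}\boldsymbol1)$. Whenever $\boldsymbol\omega^\top\boldsymbol1=1$,
$$
\boldsymbol\omega^\top\mathbf M\boldsymbol\omega=(\boldsymbol\omega-\boldsymbol w)^\top\mathbf M(\boldsymbol\omega-\boldsymbol w)+\frac1{\boldsymbol1^\top\mathbf M^{-1}\boldsymbol1},
$$
so $\boldsymbol w$ is the unique minimizer and the last term is the minimum. Taking $\mathbf M=\mathbf V_{\boldsymbol c}$ and using (ii) gives statement 1. For statement 2, take $\mathbf M=\mathbf V_{\boldsymbol c}+\boldsymbol B_{\boldsymbol c}\boldsymbol B_{\boldsymbol c}^\top$. Multiplying by $\mathbf M$ verifies that
$$
\mathbf M^{-1}\boldsymbol1=\mathbf V_{\boldsymbol c}^{-1}\boldsymbol1-\frac\beta{1+\delta}\mathbf V_{\boldsymbol c}^{-1}\boldsymbol B_{\boldsymbol c},\qquad\text{whence}\qquad\boldsymbol1^\top\mathbf M^{-1}\boldsymbol1=\alpha-\frac{\beta^2}{1+\delta}.
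$$
Substitution gives the stated formulas. $\square$

**Proof of Corollary 1.** The single threshold $t=\log(n/k)$ satisfies the assumptions of Proposition 1 in every sample and in the combined sample. Sum the $m$ expansions. This shows that $\sum_jk_j(\widehat\gamma_j(k_j)-\gamma)$ and $k(\widehat\gamma_n^{(\mathrm{Hill})}(k)-\gamma)$ are both of the form
$$
\gamma\sum_{j=1}^m\sum_{i=1}^{n_j}\varphi(Y_{i,j}-t)+\frac{kA(n/k)}{1-\rho}+o_{\mathbb P}(\sqrt k).
$$
Subtract and divide by $\sqrt k$. $\square$
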